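\documentclass{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sN}{\mathsf N}
\newcommand{\hG}{\widehat G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

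\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gamma Central Charges from Donaldson-Thomas Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the quantum cohomology central charge of an affine toric Calabi-Yau 3-orbifold $[\bC^3/G]$ from its Donaldson-Thomas invariants. At the orbifold point, the Riemann-Hilbert problem defined by these invariants has an elementary solution. We prove that this solution deforms to a nearby central charge $Z$ if and only if $Z$ is given by the Gamma class and the genus-zero Gromov-Witten invariants, or equivalently by periods of the mirror curve, with the mass parameters at their orbifold values. Isolated quotient singularities, such as the orbifold phase of local $\bP^2$, have no mass parameters. For them the theorem picks out the stringy K\"ahler moduli space inside the space of stability conditions, near the orbifold point, without reference to curve counting or to a mirror. This answers a question of Bridgeland for these 3-folds. We also classify the small solutions. They are parameterized by entire functions whose exponential types are bounded by twice the volumes of ideal hyperbolic tetrahedra.
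\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Central charges and the Gamma class}
The quantum cohomology central charge of a sheaf on a Calabi-Yau 3-fold is obtained by pairing its Chern character, corrected by the Gamma class, with the $J$-function \cite{Hos06,Iri09,KKP08}. Hosono conjectured that these functions are exactly the integral periods of the mirror. Fang-Liu-Yu-Zong \cite{FLYZ25} proved this for semi-projective toric Calabi-Yau 3-orbifolds, as a consequence of an equivariant mirror theorem which they also established in all genera. In \cite{FLYZ26} they went on to compare the different phases of the moduli space.

The central charge thus has two descriptions, by curve counts and by periods. It is a function on the $K$-group of a derived category, but neither description is given in terms of that category.

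\subsubsection{Locating the stringy K\"ahler moduli space}
The central charges of stability conditions fill an open subset of the dual of the $K$-group. Those coming from quantum cohomology form a submanifold, the \emph{stringy K\"ahler moduli space}. For a toric Calabi-Yau 3-fold, once the central charge of a point is normalized, its codimension is the genus of the mirror curve. Bridgeland \cite[Section 7]{Bri09} observed that this submanifold is transcendental and raised the problem of finding a structure on the space of stability conditions that singles it out; see also \cite{FKY17}. For local $\bP^2$, Bayer-Macr\`i \cite{BM11} constructed the submanifold, taking the solutions of the Picard-Fuchs equation as input.

\subsubsection{Riemann-Hilbert problems from Donaldson-Thomas theory}
Following Gaiotto-Moore-Neitzke \cite{GMN10} and Gaiotto \cite{Gai14}, Bridgeland \cite{Bri19} attached a Riemann-Hilbert problem to a stability condition. Its jumps are the Kontsevich-Soibelman automorphisms \cite{KS08}, and the central charge prescribes its behavior at the origin. He solved it for finite uncoupled BPS structures and for the resolved conifold \cite{Bri20}. For 3-folds with compact divisors, Del Monte-Longhi \cite{DML22} and Del Monte \cite{DM23} found exact solutions at stability conditions with a large symmetry group. Away from such points one expects solutions from quantum periods of the mirror curve \cite{DML22,GM23}, in analogy with the ODE/IM correspondence \cite{DT99}. There is also evidence that Donaldson-Thomas invariants can be read off from the resurgence of Gromov-Witten potentials; see \cite{DKP26}.

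In these works the central charge is given. In this paper we treat it as the unknown and ask when the Riemann-Hilbert problem can be solved. The answer turns out to be the stringy K\"ahler moduli space.

\subsection{The Riemann-Hilbert problem of an orbifold}\label{sec:problem}
Let $G\subset SL_3(\bC)$ be a finite group of diagonal matrices and let $\cX=[\bC^3/G]$. Let $\Lambda=\bZ^3/\bZ(1,1,1)$, with generators $e_1,e_2,e_3$. It surjects onto the character group $\hG$, and we view elements of $\bC^{\hG}$ as periodic functions on $\Lambda$. We write $\bN=\bZ_{\ge0}$, and $|\cdot|$ for the maximum norm.

The simple sheaves supported at the origin are $S_n=\cO_0\otimes\cO(-\sum_a n_a\mathcal D_a)$, $n\in\hG$, where the $\mathcal D_a$ are the coordinate divisors. A central charge is a vector $Z=(Z(S_n))\in\bC^{\hG}$, and the \emph{orbifold point} is $Z=\one=(1,\dots,1)$. The framed Donaldson-Thomas series of $\cX$ are the sums
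$$
D_n(x)=\sum_{\fp}\ \prod_{\beta\in\fp}x_{n+\beta}
$$
over plane partitions $\fp\subset\bN^3$ \cite{You10}. They converge for $|x|<1$. The \emph{Donaldson-Thomas transformation} is
\begin{equation}\label{eq:DT}
\bS(x)_n=x_n\prod_{a=1}^3\frac{D_{n+e_a}(x)}{D_{n-e_a}(x)}.
\end{equation}
For $Z$ near $\one$ the BPS rays lie in two thin sectors around the real axis. By the wall-crossing formula, the composite of the automorphisms in the positive sector does not depend on $Z$, and it equals $\bS$ (see Section \ref{sec:DT}). We place the whole jump on the real axis. Let $\bH^\pm$ be the closed upper and lower half-planes with the origin removed.

\begin{problem}\label{prob}
Given $Z,\vartheta\in\bC^{\hG}$, find continuous maps $u^\pm:\bH^\pm\to\bC^{\hG}$, holomorphic in the interiors, such that the functions $X_n^\pm(t)=\exp(-1/t+u_n^\pm(t))$ satisfy:
\begin{enumerate}[label=(RH\arabic*),leftmargin=4em]
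\item $X^-(t)=\bS(X^+(t))$ for $t>0$, and $X^+(t)^{-1}=\bS(X^-(t)^{-1})$ for $t<0$;
\item $u^\pm(t)+(Z-\one)/t\to\vartheta$ as $t\to0$, so that $X^\pm\sim e^{\vartheta}e^{-Z/t}$.
\end{enumerate}
\end{problem}

If all the $x_n$ are equal then so are all the $D_n(x)$. Hence $u=0$ is a solution for $(Z,\vartheta)=(\one,0)$; it is a symmetric solution of the kind studied in \cite{DML22,DM23}. We measure the distance to it by
$$
\|u\|=\sup_{\pm,\ t\in\bH^\pm}|t|\,(1+|t|)^5\,|u^\pm(t)|.
$$

\subsection{Main results}
Let $\Theta$ be the set of $\theta\in(0,1)^3$ such that $\theta_1+\theta_2+\theta_3=1$ and $\operatorname{diag}(e^{2\pi i\theta_a})\in G$. It indexes the compact twisted sectors of age one, and its size is the genus of the mirror curve. We assume $\Theta\ne\emptyset$. For $c\in\bR^3$ with integer sum put $\chi_c(n)=e^{-2\pi i\,n\cdot c}$, and for $\alpha\in\bN^\Theta$ put $c(\alpha)=\sum\alpha_\theta\theta$. The quantum cohomology central charge of $\cX$, normalized so that a point has central charge $|G|$, is
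\begin{equation}\label{eq:Pi}
\Pi(\kappa)=\sum_{\alpha\in\bN^\Theta}\frac{\kappa^\alpha}{\alpha!}\,
\frac{\chi_{c(\alpha)}}{\prod_{a=1}^3\Gamma(1-c_a(\alpha))},\qquad\kappa\in\bC^\Theta .
\end{equation}
By \cite[Theorem 1.2]{FLYZ25}, its components are, up to a common factor, the periods of the Hori-Vafa mirror over an integral basis of cycles.

Let $\cM\subset\bC^{\hG}$ be the image under $\Pi$ of a small polydisc. It is the part of the stringy K\"ahler moduli space near the orbifold point on which the mass parameters, meaning the variables of the non-compact twisted sectors, vanish. If $\bC^3/G$ is an isolated singularity there are no such variables. Every isolated Gorenstein quotient singularity of dimension three is cyclic \cite{KN12}, so all of them are covered.

\subsubsection{Characterization of the stringy K\"ahler moduli space}

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:A}
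There are constants $\varepsilon_0,C>0$, depending only on $G$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If Problem \ref{prob} has a solution with $\|u\|\le\varepsilon_0$, then $Z\in\cM$ and $\vartheta\in T_Z\cM$.
\item If $Z\in\cM$, $\vartheta\in T_Z\cM$ and $|Z-\one|+|\vartheta|\le\varepsilon_0$, then Problem \ref{prob} has a solution with $\|u\|\le C(|Z-\one|+|\vartheta|)$.
\end{enumerate}
\end{theorem}

For example, let $G=\mu_3$ act by scalars, so that $\cX$ is the orbifold phase of local $\bP^2$. Write $Z_n=1+A\omega^{-n}+B\omega^n$ with $\omega=e^{2\pi i/3}$, and take $\vartheta=0$. Small solutions exist exactly along the curve
$$
B=\frac{\Gamma(2/3)^6}{2\,\Gamma(1/3)^3}\,A^2+O(A^5)
$$
traced out by the solutions of the Picard-Fuchs equation.

The solutions are not unique, and Theorem \ref{thm:class} lists all the small ones. They correspond to tuples of entire functions $\kappa_\theta(t)$ of exponential type at most $2\nu_\theta$, where $\nu_\theta$ is the volume of the ideal hyperbolic tetrahedron with dihedral angles $\pi\theta_1,\pi\theta_2,\pi\theta_3$.

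\subsubsection{Gromov-Witten invariants from plane partitions}
Let $\cF_0(\mathsf a)$ be the genus-zero Gromov-Witten potential of $\cX$ evaluated at $\sum_{\theta\in\Theta}\mathsf a_\theta\one_\theta$, where $\one_\theta$ is the unit of the sector $\theta$. Theorem \ref{thm:A} and Lemma \ref{lem:GW} give the following.

\begin{corollary}
Near $\one$, the central charges for which Problem \ref{prob} has a small solution are
\begin{equation}\label{eq:graph}
Z=\one+\sum_{\theta\in\Theta}\left(\frac{\mathsf a_\theta}{\prod_a\Gamma(1-\theta_a)}\,\chi_\theta
+\frac{|G|}{\prod_a\Gamma(\theta_a)}\,\frac{\partial\cF_0}{\partial\mathsf a_\theta}\,\chi_{-\theta}\right)
\end{equation}
with $\mathsf a\in\bC^\Theta$ small. In particular, this locus determines $\cF_0$.
\end{corollary}

Problem \ref{prob} involves only integer counts of plane partitions. The Gamma class, the distinction between ages one and two, and the Gromov-Witten invariants all appear in its solvability condition. None of these orbifolds satisfies the hard Lefschetz condition. By \cite{BH06,CIJ18}, analytic continuation of $\cM$ then gives the central charges of their projective crepant resolutions.

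\subsubsection{Polynomial growth}
The norm $\|u\|$ forces decay at infinity, whereas \cite{Bri19} allows polynomial growth. The obstruction does not come from this choice. Let $W\subset\bC^{\hG}$ be the span of the vectors $\chi_{\pm\theta}$, $\theta\in\Theta$. For an isolated singularity, $W$ is the hyperplane $\sum_nu_n=0$.

\begin{theorem}[= Theorem \ref{thm:formal}]\label{thm:B}
Let $(R,\fm)$ be a local Artin $\bC$-algebra, and let $Z-\one$ and $\vartheta$ lie in $\fm\otimes W$. Problem \ref{prob} has a solution with values in $\fm\otimes W$ and of polynomial growth at infinity if and only if $(Z,\vartheta)$ is an $R$-point of the tangent bundle $T\cM$.
\end{theorem}

\subsubsection{Method}
We construct solutions from Fredholm determinants of the quantized mirror curve. These determinants were introduced in \cite{GHM16,CGM17}, and we use the form of the operators found by Kashaev-Mari\~no-Zakany \cite{KMZ16}. Their jump across the real axis is computed by matching a scattering matrix with the transfer matrices for plane partitions of Okounkov-Reshetikhin \cite{OR03}.

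The main point is the converse. For each $t$, these solutions sweep out a submanifold of half the dimension of $W$. We take the deviation of an arbitrary solution from this submanifold and multiply it by the first spectral trace, which decays like $e^{-2\nu_\theta|\Im t|}$. The result is a pair of functions in opposite Hardy spaces with nearly equal boundary values, and such functions vanish.

\subsection{Future work}
Our theorems concern solutions close to the symmetric one. We do not know whether large solutions exist off $\cM$, and we do not treat non-zero mass parameters or non-abelian $G$. It would be interesting to find a version at the large radius limit, and to recover the higher-genus invariants of \cite{FLYZ25} from a quantization of Problem \ref{prob}.

\subsection{Outline of the paper}
Section \ref{sec:geom} collects what we need about $\Pi$ and $\bS$. Section \ref{sec:det} defines the spectral determinants and estimates them uniformly in $t$. Section \ref{sec:jump} shows that they satisfy (RH1) and (RH2). Section \ref{sec:rigid} proves the converse and deduces Theorems \ref{thm:A} and \ref{thm:B}.

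The letters $c,C$, when used for constants, denote positive numbers that depend only on $G$ (and on $t$ and the $\theta$ in Sections \ref{sec:prod}--\ref{sec:paths}). We write $f\asymp g$ for $cg\le f\le Cg$.

\section{Central charges and Donaldson-Thomas series}\label{sec:geom}
In this section, we decompose $\bC^{\hG}$ by twisted sectors, express $\Pi$ through $\cF_0$, and estimate $\bS$ near the symmetric solution.

\subsection{Twisted sectors}
Write the elements of $G$ as $\operatorname{diag}(e^{2\pi i\eta_a})$ with $\eta\in[0,1)^3$. The vectors $\chi_\eta$ form a basis of $\bC^{\hG}$. Thus
$$
\bC^{\hG}=W_0\oplus W_1\oplus W_2,\qquad W=W_1\oplus W_2,
$$
where $W_1$ is spanned by the $\chi_\theta$ and $W_2$ by the $\chi_{-\theta}$ for $\theta\in\Theta$, and $W_0$ is spanned by the $\chi_\eta$ with some $\eta_a=0$. Let $\pr_j$ be the projection to $W_j$. For a function $u$ on $\Lambda$ put
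$$
(\nabla u)_n=\sum_{a=1}^3(u_{n+e_a}-u_{n-e_a}).
$$
If $c_1+c_2+c_3=\ell\in\bZ$, then
\begin{equation}\label{eq:nabla}
\nabla\chi_c=-2i\sum_a\sin(2\pi c_a)\,\chi_c=8i(-1)^\ell\prod_a\sin(\pi c_a)\,\chi_c .
\end{equation}
So on $\bC^{\hG}$ the operator $\nabla$ has kernel $W_0$ and image $W$.

\subsection{Quantum cohomology central charges}
The non-equivariant $I$-function of $\cX$ in the variables $\kappa$ is
$$
I=\sum_\alpha\frac{\kappa^\alpha}{\alpha!}\prod_a\frac{\Gamma(1-\eta_a)}{\Gamma(1-c_a(\alpha))}\,\frac{\one_\eta}{z^{\eta_1+\eta_2+\eta_3}},
$$
where $\eta$ is the fractional part of $c(\alpha)$. Setting $z=1$ and replacing $\one_\eta$ by $\chi_\eta/\prod_a\Gamma(1-\eta_a)$ gives \eqref{eq:Pi}. This substitution is the pairing with the Gamma class and the Chern character of $S_n$, as computed in \cite[Section 4.4]{FLYZ25}. We use the sign convention of \cite{Iri09} for the factors $2\pi i$ in the Chern character; that of \cite{FLYZ25} replaces $n$ by $-n$. The differential of $\Pi$ at $0$ is an isomorphism onto $W_1$, so $\cM$ is a submanifold of $\one+W$ tangent to $W_1$.

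\begin{lemma}\label{lem:GW}
The submanifold $\cM$ is parameterized by \eqref{eq:graph}.
\end{lemma}

\begin{proof}
By the mirror theorem for toric stacks (\cite{CCIT15}; see \cite[Section 3.7]{FLYZ25}),
$$
I=\one_0+\frac1z\sum_{\theta\in\Theta}\mathsf a_\theta\one_\theta+\frac{|G|}{z^2}\sum_{\theta\in\Theta}\frac{\partial\cF_0}{\partial\mathsf a_\theta}\one_{(1,1,1)-\theta},
$$
where $\mathsf a=\kappa+O(\kappa^2)$ is the mirror map. Apply the substitution above.
\end{proof}

\subsection{The Donaldson-Thomas transformation}\label{sec:DT}
For a quiver with potential, the composite of all Kontsevich-Soibelman automorphisms multiplies $x_n$ by the framed series at the vertices $m$, raised to the Euler pairings of $S_m$ with $S_n$ \cite{KS08,Rei10,Bri17}. For the McKay quiver of $G$ this is \eqref{eq:DT}. Here we identify the twisted torus of \cite{Bri19} with $(\bC^*)^{\hG}$ using the parity of the Tits form of the quiver, which removes the Behrend signs computed in \cite{You10,MR10}. The proofs below use only the formula \eqref{eq:DT}.

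For $t>0$ put $q=e^{-1/t}$ and
$$
J_t(u)=u+\nabla\log D(qe^u),
$$
so that $\bS(qe^u)=qe^{J_t(u)}$ and $J_t(0)=0$.

\begin{lemma}\label{lem:J}
The map $J_t$ is holomorphic on the ball $|u|<c/(t+t^3)$, and there
$$
\|dJ_t(u)-dJ_t(0)\|\le C\,t(1+t)^5|u| .
$$
Moreover $dJ_t(0)$ is a real matrix of norm at most $C(1+t^3)$, and $\pr_0J_t(u)=\pr_0u$.
\end{lemma}

\begin{proof}
Let $M(q)=\sum_\fp q^{|\fp|}=\prod_k(1-q^k)^{-k}$. For $b>0$ we have
$$
-\frac{d}{db}\log M(e^{-b})=\sum_{j,k\ge1}k^2e^{-jkb}\le Cb^{-3}.
$$
Hence, for $|u|\le1/(2t)$,
$$
\left|\frac{D_n(qe^u)}{M(q)}-1\right|\le\frac{M(qe^{|u|})}{M(q)}-1\le e^{Ct^3|u|}-1 .
$$
On a ball of radius $2c/(t+t^3)$ the map $J_t(u)-u$ is therefore holomorphic and bounded by $Ct^3|u|$. On the ball of half that radius, Cauchy's estimates bound its first derivatives by $Ct^3$ and its second derivatives by $Ct^3(t+t^3)$. The other assertions hold because $q$ is real and $\nabla$ has image $W$.
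\end{proof}

\section{Spectral determinants of the mirror curve}\label{sec:det}
In this section, we define the functions from which the solutions are built. Until Section \ref{sec:U}, $\theta$ is any point of $(0,1)^3$ with sum $1$, and $\sigma=\theta_1+\theta_2$.

\subsection{The double sine function}
Let $\tau\in\bC\setminus\bR_{\le0}$. Call an angle $\delta$ \emph{admissible} if $|\delta|<\pi/2$ and $|\arg\tau-\delta|<\pi/2$. Let $L_\delta=ie^{i\delta}\bR$, oriented upwards. Integrals in $y$ are taken along the ray $e^{-i\delta}\bR_{>0}$. The double sine function with periods $1,\tau$ is the meromorphic function given, for $x$ between $L_\delta$ and $L_\delta+1+\tau$, by
\begin{equation}\label{eq:S}
\log S_2(x)=\int\left(\frac{\sinh((2x-1-\tau)y)}{\sinh y\,\sinh\tau y}-\frac{2x-1-\tau}{\tau y}\right)\frac{dy}{2y}.
\end{equation}
See \cite[Appendix A]{BDKK23} for its standard properties. Define
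$$
f_\theta(z;\tau)=\frac{e^{\pi i(\theta_1-\theta_2)z/\tau}}{S_2\bigl(\frac{1+\tau-\sigma}2+z\bigr)\,S_2\bigl(\frac{1+\tau-\sigma}2-z\bigr)} .
$$
On $L_\delta$ we have
\begin{equation}\label{eq:f}
\log f_\theta(z)=\frac{\pi i(\theta_1-\theta_2)z}{\tau}+\int\left(\frac{\sinh\sigma y\,\cosh2zy}{\sinh y\,\sinh\tau y}-\frac{\sigma}{\tau y}\right)\frac{dy}y .
\end{equation}
Let $f^0_\theta(z)=e^{\pi i(\theta_1-\theta_2)z}(2\cos\pi z)^{-\sigma}$. The classical formula
\begin{equation}\label{eq:cos}
\int_0^\infty\left(\frac{\cosh2xy}{\sinh y}-\frac1y\right)\frac{dy}y=-\log(2\cos\pi x),\qquad|\Re x|<\tfrac12,
\end{equation}
turns \eqref{eq:f} into
\begin{equation}\label{eq:ff0}
\log\frac{f_\theta(z)}{f_\theta^0(z/\tau)}=\int\left(\frac{\sinh\sigma y}{\sinh y}-\sigma\right)\frac{\cosh2zy}{\sinh\tau y}\,\frac{dy}y .
\end{equation}
For $z\in L_\delta$ the product $zy$ is imaginary, so the right-hand side is bounded in $z$. Thus $f_\theta$ decays exponentially along $L_\delta$, locally uniformly in $(\delta,\tau,\theta)$.

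\subsection{Operators and traces}
Write $z=ie^{i\delta}x$ and $p=(2\pi i)^{-1}\partial_x$ on $L^2(L_\delta)$. The shift $z\mapsto z+1$ is the operator $T=\exp(2\pi e^{-i\delta}p)$. Put
$$
A_\theta(\tau)=a_\theta\,f_\theta(z;\tau)\,a_\theta,\qquad a_\theta=T^{\sigma/2}(1+T)^{-1/2}.
$$
After conjugation by a quantum dilogarithm as in \cite{KMZ16}, this operator quantizes the function $x_1^{\theta_1}x_2^{\theta_2}x_3^{\theta_3}/(x_1+x_2+x_3)$. Thus $1+\sum\kappa_\theta A_\theta$ quantizes the mirror curve $x_1+x_2+x_3+\sum\kappa_\theta x^\theta=0$.

As a function of $p$, $a_\theta$ is bounded and square integrable, uniformly for $|\delta|\le3\pi/8$. Factoring $A_\theta$ into two Hilbert-Schmidt operators, we see that it is of trace class, and that for such $\delta$
\begin{equation}\label{eq:norms}
\|A_\theta\|\le C\|f_\theta\|_{L^\infty(L_\delta)},\qquad\|A_\theta\|_1\le C\|f_\theta\|_{L^1(L_\delta)} .
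\end{equation}
For $0<\gamma<1$ the kernel of $T^\gamma(1+T)^{-1}$ is $dz'/(2i\sin\pi(z-z'+\gamma))$. Therefore, with cyclic indices,
\begin{equation}\label{eq:trace}
\Tr(A_{\theta^1}\cdots A_{\theta^\ell})=\int_{L_\delta^\ell}\ \prod_{j=1}^\ell\frac{f_{\theta^j}(z_j)\,dz_j}{2i\sin\pi\bigl(z_j-z_{j+1}+\frac{\sigma^j+\sigma^{j+1}}2\bigr)} .
\end{equation}
By rotating the contours, these traces are independent of $\delta$. They are holomorphic in $\tau$ and continuous in the $\theta^j$. For $\ell=1$, the Ramanujan integral (the Fourier transform formula of \cite[Appendix A]{BDKK23}) gives $\int f_\theta\,dz=i\sqrt\tau\,S_2(\sigma)/(S_2(\theta_1)S_2(\theta_2))$. Since $S_2(\sigma)S_2(1-\sigma)=2\sin\pi\sigma$, we recover the formula of \cite{KMZ16}:
\begin{equation}\label{eq:first}
\Tr A_\theta=\frac{\sqrt\tau}{S_2(\theta_1)S_2(\theta_2)S_2(\theta_3)} .
\end{equation}
This function has no zeros and is real for $\tau>0$.

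\subsection{Estimates}

\begin{lemma}\label{lem:large}
Let $|\tau|\ge1$, $|\arg\tau|\le3\pi/4$ and $\delta=\frac12\arg\tau$. Then
$$
\|A_\theta\|\le C,\qquad\|A_\theta\|_1\le C|\tau|,\qquad|\Tr A_\theta|\asymp|\tau| .
$$
Moreover, with $(c_1,c_2,c_3)=\theta^1+\dots+\theta^\ell$,
\begin{equation}\label{eq:limit}
\lim_{\tau\to+\infty}\frac1\tau\Tr(A_{\theta^1}\cdots A_{\theta^\ell})=\frac{\Gamma(c_1)\Gamma(c_2)\Gamma(c_3)}{4\pi^2(\ell-1)!}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:ff0} the first factor is $O(|y|^2)$ and $|\sinh\tau y|\ge\sinh(c|\tau y|)$. So
$$
f_\theta(z)=f^0_\theta(z/\tau)\bigl(1+O(|\tau|^{-2})\bigr)
$$
uniformly on $L_\delta$. The point $z/\tau$ lies on $L_{-\delta}$, so $|f_\theta(z)|\le Ce^{-c|z/\tau|}$, and \eqref{eq:norms} gives the two norm bounds.

For \eqref{eq:limit}, substitute $z_j=i(\tau x+x_j)$ with $x_1=0$ in \eqref{eq:trace}. The product of the kernels is integrable in $x_2,\dots,x_\ell$. By dominated convergence the limit is
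$$
\int_\bR\prod_jf^0_{\theta^j}(ix)\,dx\cdot\int_\bR\frac{e^{2\pi(c_1+c_2)p}\,dp}{(1+e^{2\pi p})^\ell}
=\frac{\Gamma(c_1)\Gamma(c_2)}{2\pi\,\Gamma(c_1+c_2)}\cdot\frac{\Gamma(c_1+c_2)\Gamma(c_3)}{2\pi\,\Gamma(\ell)} .
$$
For $\ell=1$ the same limit holds uniformly in the sector, since the integral of $f_\theta^0$ over $L_{-\delta}$ does not depend on $\delta$. As $\Tr A_\theta$ has no zeros, $|\Tr A_\theta|\asymp|\tau|$.
\end{proof}

For small $\tau$ we need the exact exponential rate, up to and including the imaginary axis. Put
$$
\nu_\theta=-\sum_{a=1}^3\int_0^{\pi\theta_a}\log(2\sin v)\,dv .
$$
This is the volume of the ideal tetrahedron with dihedral angles $\pi\theta_a$ \cite{Mil82}. In particular $\nu_\theta>0$.

\begin{lemma}\label{lem:small}
Let $0<|\tau|\le1$, $\Re\tau\ge0$ and $\delta=\frac12|\tau|\arg\tau$. Then
$$
|\Tr A_\theta|\asymp|\tau|^{1/2}\exp\Bigl(-\frac{\nu_\theta}\pi\Re\frac1\tau\Bigr),\qquad
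\|A_\theta\|_1\le C\exp\Bigl(-\frac{\nu_\theta}\pi\Re\frac1\tau\Bigr).
$$
\end{lemma}

\begin{proof}
Put $\rho=e^{i\delta}/\tau$. Then $|\delta\rho|\le\pi/4$ and $\Re\rho\ge\max(\Re(1/\tau),\frac12)$. On the ray of integration $\tau y=|y|/\rho$, and we claim that
\begin{equation}\label{eq:elem}
\Bigl|\frac1{\sinh\tau y}-\frac1{\tau y}\Bigr|+\Bigl|\coth\tau y-\frac1{\tau y}\Bigr|\le C|y| .
\end{equation}
This is clear for $|\tau y|\le1$. For $|\tau y|\ge1$ it follows from $|\sinh\tau y|\ge\Re(\tau y)\ge|\tau|/2\ge1/(2|y|)$.

Fix $x\in(0,1)$. In \eqref{eq:S} write
$$
\frac{\sinh((2x-1-\tau)y)}{\sinh\tau y}=\sinh((2x-1)y)\coth\tau y-\cosh((2x-1)y).
$$
By \eqref{eq:elem},
$$
\log S_2(x)=\frac1\tau\int_0^\infty\left(\frac{\sinh((2x-1)y)}{\sinh y}-(2x-1)\right)\frac{dy}{2y^2}+O(1).
$$
The integral vanishes at $x=\frac12$, and by \eqref{eq:cos} its derivative is $-\log(2\sin\pi x)$. So it equals $-\frac1\pi\int_0^{\pi x}\log(2\sin v)\,dv$. With \eqref{eq:first} this proves the first estimate.

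Next, \eqref{eq:f} and \eqref{eq:elem} give $\log f_\theta(ie^{i\delta}x)=\phi(e^{i\delta}x)/\tau+O(1)$, uniformly for $x\in\bR$. Here $\phi$ is the analytic continuation of the real function
$$
\phi(x)=-\pi(\theta_1-\theta_2)x+\int_0^\infty\left(\frac{\sinh\sigma y\,\cos2xy}{\sinh y}-\sigma\right)\frac{dy}{y^2}.
$$
From \eqref{eq:cos} we compute
$$
\phi'(x)=-\pi(\theta_1-\theta_2)-2\arctan\bigl(\tan\tfrac{\pi\sigma}2\tanh\pi x\bigr),\qquad
\phi''(x)=-\frac{2\pi\sin\pi\sigma}{\cosh2\pi x+\cos\pi\sigma}.
$$
So $\phi$ is concave on $\bR$, with limiting slopes $2\pi\theta_2$ and $-2\pi\theta_1$. The function $x\phi'-\phi$ has derivative $x\phi''$, so it is bounded in the sectors $|\arg(\pm x)|\le\pi/4$. Differentiating in $\delta$, we obtain $e^{-i\delta}\phi(e^{i\delta}x)=\phi(x)+O(|\delta|)$ uniformly in $x$. Hence
$$
\log f_\theta(ie^{i\delta}x)=\rho\,\phi(x)+O(1).
$$
Letting $\tau\to0$ along the positive axis and comparing Laplace's method with the first estimate, we find $\max\phi=-\nu_\theta/\pi$. Therefore
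$$
\|f_\theta\|_{L^1(L_\delta)}\le Ce^{-\nu_\theta\Re\rho/\pi}\int_\bR e^{(\phi(x)+\nu_\theta/\pi)/2}\,dx ,
$$
and the second estimate follows from \eqref{eq:norms}.
\end{proof}

\subsection{The maps $U^\pm$}\label{sec:U}
For $n\in\Lambda$ define
$$
\Xi_n(\kappa;\tau)=\det\Bigl(1+\sum_{\theta\in\Theta}\kappa_\theta\,\chi_\theta(n)\,A_\theta(\tau)\Bigr).
$$
From now on $\tau=i/(2\pi t)$, so that $\bH^+$ corresponds to $\Re\tau\ge0$. Set
$$
U^+(\kappa;t)=-\nabla\log\Xi(\kappa;\tau),\qquad U^-(\kappa;t)=-U^+(\kappa;-t)=\nabla\log\Xi(\kappa;-\tau).
$$
These maps take values in $W$. By \eqref{eq:nabla}, the linear part of $U^\pm$ in $\kappa$ is $\sum\lambda_\theta^\pm(t)\kappa_\theta\chi_\theta$, where
$$
\lambda^\pm_\theta(t)=\pm8i\prod_a\sin(\pi\theta_a)\cdot\Tr A_\theta(\pm\tau).
$$
For fixed $t\in\bH^\pm$ we use $\mathsf y=t\sum\lambda^\pm_\theta(t)\kappa_\theta\chi_\theta\in W_1$ as a linear coordinate in place of $\kappa$.

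\begin{proposition}\label{prop:normal}
There are $c_0,c_1>0$ such that the following hold uniformly for $t\in\bH^\pm$.
\begin{enumerate}[label=(\alph*)]
\item $|t\lambda_\theta^\pm(t)|\asymp(1+|t|)^{1/2}e^{-2\nu_\theta|\Im t|}$, and $|\lambda_\theta^+(t)|=|\lambda_\theta^-(t)|$ for real $t$.
\item On $|\mathsf y|<c_0$ the map $U^\pm$ is holomorphic and $tU^\pm=\mathsf y+O(|\mathsf y|^2)$. There $\pr_1U^\pm$ is injective, and
$$
|U^\pm(\kappa)-U^\pm(\kappa')|\le C\,|\pr_1(U^\pm(\kappa)-U^\pm(\kappa'))| .
$$
\item Every $u\in W$ with $|tu|<c_1$ can be written uniquely as
$$
u=U^\pm(\kappa;t)+r,\qquad|\mathsf y|<c_0,\quad r\in W_2 .
$$
We have $|\mathsf y|+|tr|\le C|tu|$. The pair $(\kappa,r)$ is continuous in $(u,t)$, holomorphic in $u$, and holomorphic in $t$ off the real axis.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Re(1/\tau)=2\pi\Im t$, the estimate in (a) restates Lemmas \ref{lem:large} and \ref{lem:small}. For real $t$ we have $-\tau=\bar\tau$, and the equality follows by Schwarz reflection.

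For (b) it suffices to treat $U^+$. Let $A=\sum\kappa_\theta\chi_\theta(n)A_\theta$, with $\delta$ chosen as in the two lemmas. If $|\tau|\ge1$, then $\|A\|\le C|\mathsf y|$ and $\|A\|_1\le C|\mathsf y|/|t|$. If $|\tau|\le1$, then $\|A\|\le\|A\|_1\le C|\mathsf y|/|t|^{1/2}$. In both cases, for small $|\mathsf y|$,
$$
|\log\det(1+A)-\Tr A|\le\|A\|\,\|A\|_1\le C|\mathsf y|^2/|t| .
$$
This gives $tU^+=\mathsf y+O(|\mathsf y|^2)$. By Cauchy's estimates we can choose $c_0$, independent of $t$, so that on $|\mathsf y|<c_0$ the derivative of $tU^+$ is bounded and that of $\pr_1(tU^+)$ is within $\frac12$ of the identity. The rest of (b) follows. For (c), solve $\pr_1U^\pm=\pr_1u$ by the contraction principle.
\end{proof}

\section{The jump across the real axis}\label{sec:jump}
In this section, we show that $U^\pm$ satisfy (RH1) and (RH2).

\begin{proposition}\label{prop:jump}
For $t>0$ and $\kappa$ near $0$ we have $J_t(U^+(\kappa;t))=U^-(\kappa;t)$.
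\end{proposition}

Both sides are holomorphic near $\kappa=0$, so it suffices to compare Taylor series. In Sections \ref{sec:prod}--\ref{sec:paths}, $t>0$ is fixed and all objects are formal power series in $\kappa$. Analytic statements about them refer to each coefficient. We also allow $\Theta$ to be any finite family of points of $(0,1)^3$ with sum $1$. The functions of $n\in\Lambda$ need then not be periodic, but they depend on $n$ only through the substitution $\kappa_\theta\mapsto\chi_\theta(n)\kappa_\theta$.

\subsection{Product formulas}\label{sec:prod}
We have $\tau=ib$ with $b>0$, and $q=e^{2\pi i\tau}$ and $\tilde q=e^{-2\pi i/\tau}$ lie in $(0,1)$. Put $w=e^{2\pi iz}$ and
$$
F_\pm(z)=\prod_{k\ge0}(1+q^{k+\frac12}w^{\pm1}),\qquad F=\frac{F_+}{F_-},\qquad
\Phi(z)=\frac{F_+(z)}{\prod_{k\ge0}(1+\tilde q^{\,k+\frac12}e^{2\pi iz/\tau})} .
$$
The product expansion of the double sine function reads
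\begin{equation}\label{eq:prod}
f_\theta(z)=e^{2\pi i\theta_1z/\tau}\,\frac{\Phi(z+\sigma/2)}{\Phi(z-\sigma/2)} .
\end{equation}
The function $\Phi$ has simple zeros on $\cP=-\frac{1+\tau}2-\bN-\bN\tau$ and simple poles on $-\cP$. It satisfies
\begin{equation}\label{eq:Phishift}
\Phi(z-\tau)=(1+q^{-1/2}w)\,\Phi(z).
\end{equation}
Replacing $z$ by $-z$ in $f_\theta$ exchanges $\theta_1$ and $\theta_2$. So \eqref{eq:prod} gives, for each $b'<b/2$,
\begin{equation}\label{eq:decay}
f_\theta(z)=O(e^{-c|\Re z|})\quad\text{on}\quad\{\Re z\le-1,\ \Im z\ge-b'\}\cup\{\Re z\ge1,\ \Im z\le b'\}.
\end{equation}

Let $\bar f_\theta(z)=\overline{f_\theta(\bar z;\tau)}$, which equals $f_\theta(-z;-\tau)$. This conjugation replaces $F_+$ by $F_-$ in \eqref{eq:prod} and changes nothing else. Hence
\begin{equation}\label{eq:gauge}
f_\theta(z)=\bar f_\theta(z)\,\frac{F(z+\sigma/2)}{F(z-\sigma/2)} .
\end{equation}
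A bar over any other object will mean that it is built from $\bar f_\theta$ and $L_{-\pi/4}$ in place of $f_\theta$ and $L=L_{\pi/4}$. The substitution $z_j\mapsto-z_j$ reverses the cyclic order in \eqref{eq:trace}, so $\bar\Xi_n=\Xi_n(\kappa;-\tau)$.

\subsection{Wave functions}
Define operators on functions of $z$ by
$$
(V_n\psi)(z)=\sum_\theta\kappa_\theta\chi_\theta(n)e^{\pi i\sigma}f_\theta(z+\tfrac\sigma2)\,\psi(z+\sigma),\qquad
(K_n\psi)(z)=\psi(z)-\psi(z+1)+(V_n\psi)(z),
$$
and $(B\psi)(z)=(1+q^{-1/2}w)\psi(z-\tau)$. From $e^{2\pi i\sigma}=\chi_\theta(e_3)$, and from \eqref{eq:prod} and \eqref{eq:Phishift}, we get
\begin{equation}\label{eq:inter}
K_n\,w=w\,K_{n+e_3},\qquad K_nB=BK_{n-e_1}.
\end{equation}

Let $\Sigma=\{|\Re z+\Im z|\le\frac12\}$ be the strip between $L-\frac12$ and $L+\frac12$. For $\varphi$ holomorphic and exponentially decaying in a strip around $L-\frac12$, put
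$$
(\cG\varphi)(z)=\int_{L-1/2}\frac{\varphi(z')\,dz'}{e^{2\pi i(z-z')}-1}
$$
for $z$ inside $\Sigma$. By moving the contour, $\cG\varphi$ extends holomorphically and boundedly to a slightly wider strip, and $\cG\varphi(z)-\cG\varphi(z+1)=\varphi(z)$. It tends to $0$ at the lower end of $\Sigma$ and to $-\int\varphi$ at the upper end.

The recursion $\psi_n=1-\cG V_n\psi_n$ therefore defines a solution of $K_n\psi_n=0$ that is holomorphic and bounded on $\Sigma$. It tends to $1$ at the lower end, and at the upper end to
$$
d_n=1+\int_{L-1/2}V_n\psi_n .
$$
The equation continues $\psi_n$ meromorphically to $\bC$.

\begin{lemma}\label{lem:d}
We have $d_n=\Xi_{n+e_3}/\Xi_n$ and $\bar d_n=\bar\Xi_{n+e_3}/\bar\Xi_n$.
\end{lemma}

\begin{proof}
Expand $d_n$ in iterated integrals, take the arguments of the $f_\theta$ as variables, and translate all contours to $L$ simultaneously. No pole is crossed. On $\Theta\times L$ consider the measure $\kappa_\theta\chi_\theta(n)e^{\pi i\sigma}f_\theta(z)\,dz$ and the integral operator $\mathsf C$ with kernel
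$$
\frac1{e^{2\pi i\zeta}-1}=\frac{e^{-\pi i\zeta}}{2i\sin\pi\zeta},\qquad\zeta=z-z'+\frac{\sigma+\sigma'}2 .
$$
The expansion says that $d_n=1+\int(1+\mathsf C)^{-1}1$. By the rank-one perturbation formula, $d_n=\det(1+\mathsf C')/\det(1+\mathsf C)$, where $\mathsf C'$ has kernel
$$
\frac1{e^{2\pi i\zeta}-1}+1=\frac{e^{\pi i\zeta}}{2i\sin\pi\zeta}.
$$
In a cyclic product the factors $e^{\mp\pi i\zeta}$ multiply to $\prod_je^{\mp\pi i\sigma^j}$. So \eqref{eq:trace} gives $\det(1+\mathsf C)=\Xi_n$ and $\det(1+\mathsf C')=\Xi_{n+e_3}$. The barred case is the same.
\end{proof}

\begin{lemma}\label{lem:three}
We have
$$
(1+q^{-1/2}w)\,\psi_{n-e_1}(z-\tau)=\frac{d_{n-e_1}}{d_n}\,\psi_n(z)+q^{-1/2}w\,\psi_{n+e_3}(z).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:inter} all three terms are annihilated by $K_n$. To the left of $L-\frac12$, the function $f_\theta(z+\sigma/2)$ has only simple poles, on $\cP$, and it vanishes on $\cP-\sigma$. Use $\psi_n(z)=\psi_n(z+1)-(V_n\psi_n)(z)$ and induction on the degree in $\kappa$. It follows that, to the left of $L+\frac12$, $\psi_n$ has at most simple poles, all on $\cP$.

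Consequently, in $\Sigma$ the function $\psi_{n-e_1}(z-\tau)$ can have poles only on $\frac{\tau-1}2-\bN$, and these are cancelled by $1+q^{-1/2}w$. By \eqref{eq:decay} and the equation, $\psi_{n-e_1}$ has the same limits at the ends of $\Sigma-\tau$ as at the ends of $\Sigma$.

The difference of the two sides is thus holomorphic on $\Sigma$, is $o(1)$ at the upper end, and is $o(w)$ at the lower end. A coefficient of lowest degree in $\kappa$ of this difference is $1$-periodic, because $K_n$ annihilates it. So it is a holomorphic function of $w\in\bC^*$ that is $o(1)$ at $0$ and $o(w)$ at $\infty$. Such a function is zero.
\end{proof}

\subsection{The scattering matrix}
For a solution $\psi$ put $\psi^L(z)=\lim_{j\to\infty}\psi(z-j)$ and $\psi^R(z)=\lim_{j\to\infty}\psi(z+j)$, with $j\in\bN$. These are functions of $w$. Summing the equation and using \eqref{eq:decay}, we see by induction on the degree that $\psi_n^L$ exists for $\Im z>-b/2$ and $\psi_n^R$ for $\Im z<b/2$. The upper end of $\Sigma$ points to the left, and the lower end to the right. Hence:
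\begin{itemize}
\item $\psi_n^L$ is holomorphic for $|w|<q^{-1/2}$, with value $d_n$ at $0$;
\item $\psi_n^R$ is holomorphic for $|w|>q^{1/2}$, with value $1$ at $\infty$.
\end{itemize}
In the barred case the poles and the strip are reflected in the real axis, so:
\begin{itemize}
\item $\bar\psi_n^L$ is holomorphic for $|w|>q^{1/2}$, with value $1$ at $\infty$;
\item $\bar\psi_n^R$ is holomorphic for $|w|<q^{-1/2}$, with value $\bar d_n$ at $0$.
\end{itemize}

Let $\cA$ be the Banach algebra of $\bZ\times\bZ$ matrices $\mathsf M$ with $\sum_k\sup_j|\mathsf M_{j+k,j}|<\infty$. It acts on $\ell^1(\bZ)$ and $\ell^2(\bZ)$, whose basis vectors we write as $w^j$. We regard $F_\pm$ and $F$ as elements of $\cA$. Call a matrix \emph{raising} if $\mathsf M_{j+k,j}=0$ for $k<0$, and \emph{lowering} if this holds for $k>0$.

Fix $n$. Let $\sL,\sR,\bar\sL,\bar\sR$ send $w^j$ to $w^j$ times $\psi^L_m,\psi^R_m,\bar\psi^L_m,\bar\psi^R_m$ respectively, where $m=n+je_3$. Since $|\chi_\theta|=1$, these matrices lie in $\cA[[\kappa]]$. They equal the identity at $\kappa=0$. The matrices $\sL,\bar\sR$ are raising, and $\sR,\bar\sL$ are lowering.

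\begin{lemma}\label{lem:scatter}
The matrix $\sN:=F_+\sL\sR^{-1}F_-$ satisfies $\sN=(F_-\bar\sL)(\bar\sR^{-1}F_+)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a continuous $1$-periodic function on $\bR$. The recursion
$$
\psi(z)=\varphi(z)+\sum_{j\ge1}(V_n\psi)(z-j)
$$
gives the unique solution of $K_n\psi=0$ on $\bR$ with $\psi^L=\varphi$. By \eqref{eq:decay}, the coefficients of the map $\mathsf g:\varphi\mapsto\psi^R$ are bounded operators for the supremum norm.

By \eqref{eq:inter}, $w^j\psi_{n+je_3}$ is a solution, so $\mathsf g\,\sL=\sR$ on $\ell^1(\bZ)$. By \eqref{eq:gauge} we have $K_n=F^{-1}\bar K_nF$. So $F^{-1}w^j\bar\psi_{n+je_3}$ is also a solution, and $\mathsf g\,F^{-1}\bar\sL=F^{-1}\bar\sR$. Eliminating $\mathsf g$ gives $\sL\sR^{-1}=F^{-1}\bar\sL\bar\sR^{-1}F$, which is the claim.
\end{proof}

\subsection{Plane partitions}\label{sec:paths}
Let $x=qe^{U^+}$. By Lemma \ref{lem:d} and $e_1+e_2+e_3=0$,
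\begin{equation}\label{eq:x}
x_m=q\prod_a\frac{\Xi_{m-e_a}}{\Xi_{m+e_a}}=q\,\frac{d_{m+e_1}\,d_{m+e_2}}{d_m\,d_{m-e_3}} .
\end{equation}
Write $\sN_I$ for the submatrix of $\sN$ with rows and columns in $I\subset\bZ$.

\begin{lemma}\label{lem:paths}
For $j_0\in\bZ$ we have
$$
\lim_{k\to\infty}\frac{\det\sN_{[j_0,k)}}{\prod_{j_0\le j<k}d_{n+je_3}}=D_{n+j_0e_3}(x).
$$
\end{lemma}

\begin{proof}
We may assume $j_0=0$. For $r,s\in\bN$ define
\begin{align*}
\sL_r\,w^j&=w^j\,\psi^L_m(q^rw)/d_m,&
\sP_r\,w^{j-1}&=w^{j-1}+q^{r+\frac12}\frac{d_{m+e_1}}{d_{m-e_3}}\,w^j,& m&=n+re_1+je_3,\\
\sR_s\,w^j&=w^j\,\psi^R_m(q^{-s}w),&
\sQ_s\,w^j&=w^j+q^{s+\frac12}\frac{d_{m+e_2}}{d_{m-e_3}}\,w^{j-1},& m&=n+se_2+je_3 .
\end{align*}
Take the left limit of Lemma \ref{lem:three} at $z+(r+1)\tau$, and its right limit at $z-s\tau$. This gives
$$
(1+q^{r+\frac12}w)\,\sL_r=\sL_{r+1}\sP_r,\qquad(1+q^{s+\frac12}w^{-1})\,\sR_{s+1}=\sR_s\sQ_s .
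$$
The matrices $\sL_r$ and $\sR_s$ tend to the identity. Also $\sR=\sR_0$ and $\sL=\sL_0\Delta$, where $\Delta=\operatorname{diag}(d_{n+je_3})$. Therefore
$$
\sN=\cdots\sP_1\sP_0\,\Delta\,\sQ_0\sQ_1\cdots .
$$

By the Lindstr\"om-Gessel-Viennot lemma, $\det\sN_{[0,k)}$ is a sum over families of disjoint paths from $j$ to $j$, for $0\le j<k$. The $j$-th path steps down at the factors $\sQ_{s_0},\sQ_{s_1},\dots$ with $s_0>s_1>\cdots$. It then steps up the same number of times, at the factors $\dots,\sP_{r_1},\sP_{r_0}$ with $r_0>r_1>\cdots$. Let $\mu^{(j)}$ be the Young diagram with Frobenius coordinates $(r_0,r_1,\dots\,|\,s_0,s_1,\dots)$. The displacement of the path at each time is the length of a diagonal of $\mu^{(j)}$. So the paths are disjoint exactly when $\mu^{(0)}\supset\mu^{(1)}\supset\cdots$, that is, when the $\mu^{(j)}$ are the horizontal layers of a plane partition $\fp$ of height at most $k$.

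We compute the weight of the $j$-th path, divided by $d_{n+je_3}$, one hook at a time. The hook with corner $(h,h,j)$, arm $r=r_h$ and leg $s=s_h$ corresponds to the two steps between the sites $j-h$ and $j-h-1$. Put $m=n+(j-h)e_3=n+(h,h,j)$. Including its share of the factor from $\Delta$, the hook contributes
$$
q^{r+s+1}\,\frac{d_{m+(r+1)e_1}}{d_{m+re_1-e_3}}\cdot\frac{d_{m+(s+1)e_2}}{d_{m+se_2-e_3}}\cdot\frac{d_{m-e_3}}{d_m}
=x_m\prod_{l=1}^rx_{m+le_1}\prod_{l=1}^sx_{m+le_2}.
$$
The equality follows from \eqref{eq:x} by induction on $r$ and $s$. So $\fp$ has weight $\prod_{\beta\in\fp}x_{n+\beta}$. The coefficient of $\kappa^\alpha$ in this weight is $O((1+|\fp|)^{|\alpha|}q^{|\fp|})$, so we may let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jump}]
By Cramer's rule and Lemma \ref{lem:paths}, the $(0,0)$ entry of $(\sN_{[0,k)})^{-1}$ tends to $D_{n+e_3}(x)/(d_nD_n(x))$.

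At $\kappa=0$ the matrix $\sN$ is multiplication by $|F_+|^2$, which is positive on the unit circle. So its sections are uniformly invertible on $\ell^2$, and their inverses converge strongly to $(\sN_{[0,\infty)})^{-1}$. The higher coefficients of $(\sN_{[0,k)})^{-1}$ are finite sums of products of these inverses with sections of bounded operators, so they converge too.

Lemma \ref{lem:scatter} writes $\sN$ as a lowering matrix times a raising matrix, and each factor has an inverse of the same type. This factorization restricts to $[0,\infty)$. Hence the $(0,0)$ entry of $(\sN_{[0,\infty)})^{-1}$ is the product of the $(0,0)$ entries of the inverses of the two factors, which is $\bar d_n$. We conclude that
$$
D_{n+e_3}(x)/D_n(x)=d_n\bar d_n .
$$

By Lemma \ref{lem:d}, the series
$$
\log D_n(x)-\log\Xi_n-\log\bar\Xi_n=\sum_\alpha E_\alpha\,\kappa^\alpha\chi_{c(\alpha)}(n)
$$
is therefore invariant under $n\mapsto n+e_3$. So $E_\alpha=0$ whenever $c_3(\alpha)\notin\bZ$. For $\alpha\ne0$ this condition holds for a dense set of families $\Theta$, and $E_\alpha$ is continuous in $\Theta$. Thus $E_\alpha=0$ for all $\alpha\neq0$. Applying $\nabla$ gives $\nabla\log D(x)=U^--U^+$, as required.
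\end{proof}

\begin{remark}
For $G=\mu_3$, the linear term of Proposition \ref{prop:jump} is the identity
$$
1+\frac{3(\omega^2-\omega)}{M(q)}\sum_\fp q^{|\fp|}\sum_{\beta\in\fp}\omega^{-\beta_1-\beta_2-\beta_3}=\prod_{k\ge1}\left(\frac{1-\omega q^k}{1-\omega^2q^k}\right)^3 ,
$$
which is easily checked by hand through order $q^2$. The product is the Stokes factor of the first spectral trace of local $\bP^2$, found by Rella \cite{Rel23}.
\end{remark}

\subsection{Asymptotics at the origin}
We return to the set $\Theta$ defined by $G$.

\begin{proposition}\label{prop:asym}
Uniformly for small $\kappa$, we have $tU^\pm(\kappa;t)=\one-\Pi(\kappa)+O(t^2)$ as $t\to0$ in $\bH^\pm$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:large}, $|tU^+|\le C|\kappa|$ for small $\kappa$ and small $t$ with $-\frac\pi4\le\arg t\le\frac{5\pi}4$. The same holds for $U^-$ on the opposite sector. For $|\arg t|\le\pi/4$ we then have $|e^{-1/t+U^+}|\le e^{-c/|t|}$. So Proposition \ref{prop:jump} extends to this sector by analytic continuation, and it gives $U^+-U^-=O(e^{-c/|t|})$. By symmetry this estimate also holds for $|\arg(-t)|\le\pi/4$.

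By the Ramis-Sibuya theorem \cite{LR16}, bounded holomorphic functions on sectors covering a punctured disc, with exponentially small differences on the overlaps, have a common asymptotic power series. We apply this to $tU^\pm$, viewed as maps to the bounded holomorphic functions of $\kappa$. The series is even, because $tU^-(\kappa;t)=(-t)U^+(\kappa;-t)$.

It remains to find the constant term. By \eqref{eq:limit}, as $\tau\to+\infty$,
$$
\frac1\tau\log\Xi\longrightarrow\frac1{4\pi^2}\sum_{\alpha\ne0}(-1)^{|\alpha|-1}\frac{\kappa^\alpha}{\alpha!}\prod_a\Gamma(c_a(\alpha))\,\chi_{c(\alpha)} .
$$
Apply $-\nabla$, using \eqref{eq:nabla} and $\Gamma(c)\sin\pi c=\pi/\Gamma(1-c)$. We get $U^+/\tau\to2\pi i(\Pi-\one)$. Since $2\pi i\tau=-1/t$, the constant term is $\one-\Pi$.
\end{proof}

\section{Rigidity and the stringy K\"ahler moduli space}\label{sec:rigid}
In this section, we show that every small solution comes from the spectral determinants, and we deduce the main theorems.

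\subsection{Classification of small solutions}
Let $\mathrm{PW}$ be the Banach space of entire maps $\kappa:\bC\to\bC^\Theta$ with finite norm
$$
\|\kappa\|=\max_\theta\ \sup_{t\in\bC}\ (1+|t|)^{11/2}e^{-2\nu_\theta|\Im t|}\,|\kappa_\theta(t)| .
$$

\begin{theorem}\label{thm:class}
The formula $u^\pm(t)=U^\pm(\kappa(t);t)$ defines a bijection from a neighborhood of $0$ in $\mathrm{PW}$ onto a neighborhood of $0$ in the set of solutions of \textup{(RH1)}, and $\|u\|\asymp\|\kappa\|$. The solution attached to $\kappa$ satisfies \textup{(RH2)} with
\begin{equation}\label{eq:data}
Z=\Pi(\kappa(0)),\qquad\vartheta=-d\Pi_{\kappa(0)}(\kappa'(0)).
\end{equation}
\end{theorem}

\begin{proof}
We begin with three observations.

First, for $t>0$ both sides of Proposition \ref{prop:jump} are holomorphic on $|\mathsf y|<c(1+t)^{-5}$, by Lemma \ref{lem:J} and Proposition \ref{prop:normal}. So the identity holds on this whole domain.

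Second, its linear term shows that $\chi_\theta$ is an eigenvector of $dJ_t(0)$ with eigenvalue $\lambda_\theta^-/\lambda_\theta^+$. This number has modulus one, and $dJ_t(0)$ is real. Hence
\begin{equation}\label{eq:eigen}
dJ_t(0)\,\chi_{-\theta}=\frac{\lambda_\theta^+(t)}{\lambda_\theta^-(t)}\,\chi_{-\theta}.
\end{equation}

Third, the substitution $u^\pm(t)\mapsto-u^\mp(-t)$ exchanges the two conditions in (RH1), and it fixes the pair $U^\pm(\kappa;\cdot)$. So statements proved for $t>0$ transfer to $t<0$.

\smallskip
\emph{Step 1: existence.} Let $\|\kappa\|$ be small. By Proposition \ref{prop:normal}, $|\mathsf y(t)|\le C\|\kappa\|(1+|t|)^{-5}$, the pair $u$ determines $\kappa$, and $\|u\|\asymp\|\kappa\|$. The first and third observations give (RH1). Proposition \ref{prop:asym} gives $u^\pm(t)=(\one-\Pi(\kappa(t)))/t+O(t)$, which is (RH2) with \eqref{eq:data}.

\smallskip
\emph{Step 2: reduction to $W$.} Conversely, let $u$ satisfy (RH1), with $\varepsilon=\|u\|$ small. For $t>0$ the difference $u^--J_t(u^+)$ is continuous, has entries in $2\pi i\bZ$, and tends to $0$ at infinity by Lemma \ref{lem:J}. So
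\begin{equation}\label{eq:logjump}
u^-=J_t(u^+).
\end{equation}
In particular $\pr_0u^+=\pr_0u^-$ on $\bR\setminus\{0\}$. By Morera's theorem the functions $t\pr_0u^\pm$ glue to a bounded holomorphic function on $\bC^*$, and it vanishes at infinity. Thus $u^\pm$ take values in $W$. By Proposition \ref{prop:normal}(c) we can write
$$
u^\pm(t)=U^\pm(\kappa^\pm(t);t)+r^\pm(t),\qquad r^\pm=\sum_\theta r^\pm_\theta\chi_{-\theta},
$$
where
\begin{equation}\label{eq:apriori}
|\mathsf y^\pm(t)|+|t\,r^\pm(t)|\le C\varepsilon(1+|t|)^{-5}.
\end{equation}

\smallskip
\emph{Step 3: the jump of $r$.} Let $t>0$. By Lemma \ref{lem:J} and \eqref{eq:apriori}, $dJ_t=dJ_t(0)+O(\varepsilon)$ on the segment from $U^+(\kappa^+)$ to $u^+$. So \eqref{eq:logjump} and Proposition \ref{prop:jump} give
\begin{equation}\label{eq:compare}
U^-(\kappa^-)+r^-=U^-(\kappa^+)+dJ_t(0)\,r^++O(\varepsilon|r^+|).
\end{equation}
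Both $r^-$ and $dJ_t(0)r^+$ lie in $W_2$. Projecting to $W_1$ and using Proposition \ref{prop:normal}(b), we get $U^-(\kappa^-)-U^-(\kappa^+)=O(\varepsilon|r^+|)$. Then \eqref{eq:compare} and \eqref{eq:eigen} give
$$
r_\theta^-=\frac{\lambda^+_\theta}{\lambda_\theta^-}\,r_\theta^++O(\varepsilon|r^+|).
$$
Put $h^\pm_\theta(t)=t^2\lambda_\theta^\pm(t)\,r_\theta^\pm(t)$. On the real axis all the $|\lambda^\pm_\theta|$ are comparable. Using the third observation for $t<0$, we obtain
\begin{equation}\label{eq:near}
|h^+(t)-h^-(t)|\le C\varepsilon\bigl(|h^+(t)|+|h^-(t)|\bigr),\qquad t\in\bR\setminus\{0\}.
\end{equation}

\smallskip
\emph{Step 4: vanishing of $r$.} By Proposition \ref{prop:normal}(a), \eqref{eq:apriori} and $\nu_\theta>0$,
$$
|h^\pm(t)|\le C(1+|t|)^{-9/2}\qquad\text{on }\bH^\pm .
$$
The function $h^+_\theta(t)\overline{h^-_\theta(\bar t)}$ is holomorphic in the upper half-plane, so its integral over $\bR$ is zero. Thus $h^+$ and $h^-$ are orthogonal in $L^2(\bR;\bC^\Theta)$. By \eqref{eq:near},
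$$
\|h^+\|_{L^2}^2+\|h^-\|_{L^2}^2=\|h^+-h^-\|^2_{L^2}\le C\varepsilon^2\bigl(\|h^+\|_{L^2}^2+\|h^-\|_{L^2}^2\bigr).
$$
For small $\varepsilon$ it follows that $h^\pm$ vanish on $\bR$, and hence identically. Since the $\lambda^\pm_\theta$ have no zeros, $r^\pm=0$.

\smallskip
\emph{Step 5: conclusion.} Now \eqref{eq:compare} and the injectivity of $U^-$ give $\kappa^+=\kappa^-$ for $t>0$, and likewise for $t<0$. So $\kappa^\pm$ glue to a holomorphic map $\kappa$ on $\bC^*$. By \eqref{eq:apriori} and Proposition \ref{prop:normal}(a),
$$
|\kappa_\theta(t)|\le C\varepsilon(1+|t|)^{-11/2}e^{2\nu_\theta|\Im t|}.
$$
The singularity at $0$ is therefore removable, and $\kappa\in\mathrm{PW}$ with $\|\kappa\|\le C\varepsilon$.
\end{proof}

\subsection{The solvability locus}

\begin{theorem}\label{thm:main}
If Problem \ref{prob} has a solution with $\|u\|$ sufficiently small, then $(Z,\vartheta)\in T\cM$. If $(Z,\vartheta)\in T\cM$ is sufficiently close to $(\one,0)$, then it has a solution with $\|u\|\le C(|Z-\one|+|\vartheta|)$.
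\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:class} and \eqref{eq:data}. For the second, write $Z=\Pi(\kappa^0)$ and $\vartheta=-d\Pi_{\kappa^0}(\kappa^1)$, so that $|\kappa^0|+|\kappa^1|\le C(|Z-\one|+|\vartheta|)$. Let $\nu=\frac27\min_\theta\nu_\theta>0$ and put
$$
\kappa(t)=(\kappa^0+t\kappa^1)\left(\frac{\sin\nu t}{\nu t}\right)^7 .
$$
Then $\kappa(0)=\kappa^0$, $\kappa'(0)=\kappa^1$ and $\|\kappa\|\le C(|\kappa^0|+|\kappa^1|)$. Apply Theorem \ref{thm:class}.
\end{proof}

\subsection{Solutions of polynomial growth}
Let $(R,\fm)$ be a local Artin $\bC$-algebra. For $u^\pm$ with values in $\fm\otimes W$, condition (RH1) is interpreted by Taylor expansion at $u=0$. We say that $u$ has \emph{polynomial growth} if $|u^\pm(t)|=O(|t|^N)$ for some $N$, as $t\to\infty$ in $\bH^\pm$.

\begin{theorem}\label{thm:formal}
Let $Z-\one$ and $\vartheta$ lie in $\fm\otimes W$. Problem \ref{prob} has a solution of polynomial growth with values in $\fm\otimes W$ if and only if $(Z,\vartheta)$ is an $R$-point of $T\cM$.
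\end{theorem}

\begin{proof}
By Proposition \ref{prop:normal} and Cauchy's estimates, the maps $\mathsf y\mapsto tU^\pm$ and $tu\mapsto(\mathsf y,tr)$ have Taylor coefficients that are bounded on $\bH^\pm$.

Suppose $Z=\Pi(\kappa^0)$ and $\vartheta=-d\Pi_{\kappa^0}(\kappa^1)$ with $\kappa^0,\kappa^1\in\fm\otimes\bC^\Theta$. Then $U^\pm(\kappa^0+t\kappa^1;t)$ has polynomial growth. It is a solution by Propositions \ref{prop:jump} and \ref{prop:asym}.

Conversely, write a solution as $u^\pm=U^\pm(\kappa^\pm;t)+r^\pm$. By (RH2), $tu^\pm$ is bounded near $0$. Hence $\mathsf y^\pm$ and $tr^\pm$ are bounded near $0$ and have polynomial growth. Suppose that $r^\pm\equiv0$ modulo $\fm^k$, which is true for $k=1$. Then \eqref{eq:compare} holds modulo $\fm^{k+1}$ with no error term. As in Step 3 above, we get $h^+\equiv h^-$ modulo $\fm^{k+1}$ on $\bR\setminus\{0\}$.

Modulo $\fm^{k+1}$, the functions $h^\pm_\theta$ therefore glue to an entire function. By Proposition \ref{prop:normal}(a) it is $O((1+|t|)^{N'}e^{-2\nu_\theta|\Im t|})$ for some $N'$. So it is a polynomial that tends to $0$ along the imaginary axis, and it vanishes. By induction on $k$ we get $r^\pm=0$.

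As in Step 5, $\kappa^\pm$ then glue to an entire map $\kappa$. Proposition \ref{prop:asym} gives \eqref{eq:data}, so $(Z,\vartheta)$ is an $R$-point of $T\cM$.
\end{proof}

\end{document}
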